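\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\title{Every regular space with a point-countable base of countable order is in MOBI, unless there are large cardinals\footnote{Keywords: open compact map, MOBI, metrizable space, connected space, free subset property}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lemm}[teo]{Lemma}
\newtheorem{corr}[teo]{Corollary}
\newtheorem{ques}[teo]{Question}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}

\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\maketitle

\begin{abstract}
Addressing a problem posed by Arhangel'skii in 1966, we prove that a regular space of weight less than $\aleph_\omega$ is obtained from a metrizable space by finitely many open compact maps between regular spaces if and only if it has a point-countable base and a base of countable order. Two maps suffice, and a connected space is obtained from a connected metrizable space. The failure of this characterization for spaces of arbitrary weight is equiconsistent with the existence of an $\omega$-Erd\H{o}s cardinal.
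\end{abstract}

\section{Introduction}

All spaces are $T_1$, and all maps between spaces are continuous and onto. A map is \emph{compact} if its fibers are compact. Answering a question of Tkachuk \cite{Tk}, Smolin \cite{Smo} proved that connected first-countable spaces are open images of connected metrizable spaces. This is the connected version of the first of three classical results of Ponomarev, Hanai and Arhangel'skii (see \cite{Arh}):
\begin{itemize}
\item The open images of metrizable spaces are the first-countable spaces.
\item Their images under open maps with separable fibers are the spaces with a point-countable base.
\item Their images under open compact maps are the metacompact developable spaces.
\end{itemize}

The first two classes are closed under the corresponding maps, but the third is not. This led Arhangel'skii \cite{Arh} to introduce the class MOBI and to ask for its description. A regular space $Y$ is in MOBI if there is a chain
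\begin{equation}\label{chain}
X_k\xrightarrow{g_k}X_{k-1}\longrightarrow\dots\xrightarrow{g_1}X_0=Y
\end{equation}
of open compact maps between regular spaces with $X_k$ metrizable (see \cite{Ben}). Our results also hold if all the spaces are required to be Tychonoff.

Every member of MOBI has a point-countable base and, by a theorem of Wicke and Worrell \cite{WW2}, a base of countable order. The problem thus comes down to two questions (see the survey \cite{BC3}):
\begin{itemize}
\item Is every regular space with these two properties in MOBI?
\item Do two maps always suffice in (\ref{chain})?
\end{itemize}
The closest earlier work is due to Chaber and Bennett. Chaber \cite{Ch1} settled the version in which the spaces are only required to be $T_1$. Special classes of regular spaces, among them the scattered ones, were treated in \cite{Ch2,BC1,BC2}. As far as we know, the general regular case has remained open.

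We show that the answer is governed by the free subset property $\Fr(\kappa)$, a large cardinal property which fails for every $\kappa<\aleph_\omega$. If it fails for the weight of $Y$, then both answers are positive. The maps can be chosen with connected fibers, so connectedness is kept, as in Smolin's theorem (Theorem \ref{positive}). If $\Fr(\kappa)$ holds, then adding $\kappa$ Cohen reals produces a zero-dimensional counterexample to the first question (Theorem \ref{negative}).

As in Chaber's constructions, we place a compact set over each point so that point-countable covers become point-finite. A failure of point-finiteness yields an infinite free set. For the counterexample we reverse this idea: an infinite free set supports a system of overlapping open sets which can be lifted through every open compact map, but which cannot exist in a metric space.

\section{The proof of the characterization}

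We use terminology from \cite{Gru} and \cite{Kun}.

\begin{nota}\leavevmode
\begin{itemize}
\item $f[A]$ is the image of $A$ under $f$, and $w(X)$ is the weight of $X$.
\item Trees have a root and height at most $\omega$. The tree order is $\preceq$, the $n$-th level of $T$ is $T_n$, and $s^-$ is the parent of $s$.
\item For open sets, $B'\lhd B$ means that $\overline{B'}\subseteq B$ and either $B'\ne B$ or $B$ is a singleton. This relation is transitive.
\end{itemize}
\end{nota}

\begin{deff}
A \emph{base of countable order} (BCO) is a base in which every strictly decreasing sequence of members containing a point is a base at that point. We call a space \emph{admissible} if it is regular and has a point-countable base and a BCO.

A \emph{sieve} on $X$ is a family $(U_t)_{t\in T}$ of nonempty open sets indexed by a tree, such that $X$ is assigned to the root and $U_t=\bigcup\{U_s:s^-=t\}$ for all $t$. It is \emph{convergent} if the sets along any infinite branch form a base at each point of their intersection.
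\end{deff}

A space has a BCO if and only if it has a convergent sieve (\cite{WW1}; see \cite[\S6]{Gru}). In particular, metrizable spaces are admissible. Let $\mathcal B$ be a BCO of a regular space. If $x\in B\in\mathcal B$, then there are arbitrarily small $B'\in\mathcal B$ with $x\in B'\lhd B$. Also,
\begin{equation}\label{bco}
\text{if $B_n\in\mathcal B$, $B_{n+1}\lhd B_n$ and $x\in\textstyle\bigcap_n\overline{B_n}$, then $\{B_n\}$ is a base at $x$.}
\end{equation}

The next two lemmas are essentially known. We include their short proofs.

\begin{lemm}\label{basic}
Let $X$ be admissible and let $\mathcal C$ be a point-countable base of $X$.
\begin{itemize}
\item[1.] $X$ has a convergent sieve $(U_t)_{t\in T}$ such that $|T|\le w(X)+\aleph_0$, $\overline{U_s}\subseteq U_{s^-}$, and $\{t:x\in U_t\}$ is countable for every $x$.
\item[2.] Every compact subset of $X$ meets only countably many members of $\mathcal C$.
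\item[3.] Every regular open compact image of $X$ is admissible.
\end{itemize}
\end{lemm}

\begin{proof}
(1) Let $\mathcal B$ be a BCO. Together with $U_t$ we choose, for $t$ other than the root, a set $B_t\in\mathcal B$ containing $U_t$. Give $t$ one child $s$ for each nonempty $C\in\mathcal C$ for which there is $B\in\mathcal B$ with $C\subseteq B$, $\overline B\subseteq U_t$ and, unless $t$ is the root, $B\lhd B_t$. Put $U_s=C$ and $B_s=B$. The sieve is convergent by (\ref{bco}). Since $X$ has a dense set of size at most $w(X)$, we have $|\mathcal C|\le w(X)+\aleph_0$.

(2) By Mi\v{s}\v{c}enko's theorem \cite[\S7]{Gru}, a compact Hausdorff space with a point-countable base is metrizable, hence separable.

(3) Let $g\colon X\to Y$ be open and compact. By (2), the image of $\mathcal C$ is a point-countable base. If $y\in g[U_t]$ along an infinite branch of the sieve from (1), then by compactness some point of $g^{-1}(y)$ lies in all these $U_t$. So the image of the sieve is convergent.
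\end{proof}

\begin{deff}\cite{Dev}
A subset $H$ of a structure is \emph{free} if no $\eta\in H$ lies in the substructure generated by $H\setminus\{\eta\}$. We write $\Fr(\kappa)$ if every structure on $\kappa$ with countably many finitary functions has an infinite free subset.
\end{deff}

\begin{lemm}\label{nofree}
Suppose that $\Fr(\kappa)$ fails and $|T|\le\kappa$. Then there is a monotone function $E\colon[T]^{<\omega}\to[T]^{<\omega}$ such that for every injective sequence $(s_j)_{j\in\omega}$ in $T$ there are $j<m$ with $s_j\in E(\{s_{j+1},\dots,s_m\})$.
\end{lemm}

\begin{proof}
We may assume that $T=\kappa$. Take a structure on $\kappa$ with no infinite free set, and add the order of $\kappa$ and Skolem functions. List all terms as $f_0,f_1,\dots$, and let $E(a)$ consist of the values of the $f_n$ with $n<|a|$ at tuples from $a$.

If $(s_j)$ is a counterexample, then the Skolem hulls $A_j$ of $\{s_i:i\ge j\}$ are strictly decreasing. Let $t_j=\min(A_j\setminus A_{j+1})$ and pass to an increasing subsequence of $(t_j)$. It is not free, so one of its terms has the form $t_j=f(\bar u,\bar v)$, where $\bar u$ consists of earlier terms and $\bar v$ of later ones. By elementarity, $A_j$ contains a tuple $\bar u'$ of ordinals less than $t_j$ with $t_j=f(\bar u',\bar v)$. Both $\bar u'$ and $\bar v$ lie in $A_{j+1}$. Hence $t_j\in A_{j+1}$, a contradiction.
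\end{proof}

The following is the theorem of Hanai and Arhangel'skii with points of the fibers replaced by probability vectors.

\begin{lemm}\label{moore}
If $X$ has a development $(\mathcal W_n)$ consisting of point-finite covers, then $X$ is the image of a metrizable space under an open map with compact connected fibers.
\end{lemm}

\begin{proof}
Let $M\subseteq\prod_n\ell_1(\mathcal W_n)$ consist of the sequences $\mu=(\mu_n)$ of probability vectors such that all the sets in their supports have a common point. This point is unique; call it $h(\mu)$. Each fiber of $h$ is a product of finite-dimensional simplices. If $\mu_n(W)>0$, then the open set $\{\nu:\nu_n(W)>0\}$ is mapped into $W\subseteq\mathrm{st}(h(\mu),\mathcal W_n)$, so $h$ is continuous. The intersection of the finitely many sets in the supports of $\mu_0,\dots,\mu_m$ is a neighborhood of $h(\mu)$. Each of its points has a preimage that begins with $\mu_0,\dots,\mu_m$, so $h$ is open.
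\end{proof}

\begin{teo}\label{positive}
Let $Y$ be admissible, and suppose that $\Fr(w(Y)+\aleph_0)$ fails. Then there are a metrizable space $M$, a regular space $X$, and open maps $M\to X\to Y$ with compact connected fibers. If $Y$ is Tychonoff, then so is $X$. If $Y$ is connected, then so are $X$ and $M$.
\end{teo}

\begin{proof}
Take $(U_t)_{t\in T}$ from Lemma \ref{basic}.1 and $E$ from Lemma \ref{nofree}. Well-order each level of $T$ so that $r^-<s^-$ implies $r<s$. Put $T(y)=\{t:y\in U_t\}$ and $t_n(y)=\min(T(y)\cap T_n)$. Then $t_{n+1}(y)^-=t_n(y)$.

For $n\ge1$ and a finite set $a\subseteq T_n$ define the open set
$$
V_a=\bigcap_{s\in a}\Big(U_s\setminus\bigcup\big\{\overline{U_r}: r\in T_n\cap E(\{u\in a:u\ge s\}),\ r^-<s^-\big\}\Big),
$$
with $V_\varnothing=Y$. Note that
\begin{equation}\label{add}
y\in V_a\ \Longrightarrow\ y\in V_{a\cup\{t_n(y)\}}.
\end{equation}
Indeed, $t_n(y)\le s$ for all $s\in a$, so the old factors do not change. The new factor contains $y$, because $r^-<t_{n-1}(y)$ implies $y\notin U_{r^-}\supseteq\overline{U_r}$.

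Identify subsets of $T_n$ with their characteristic functions. Let $A_n(y)$ be the closure in $2^{T_n}$ of the family
$$\{a\in[T_n]^{<\omega}:t_n(y)\in a,\ y\in V_a\},$$
which is nonempty by (\ref{add}). Let $K_n(y)$ be the closed convex hull of $A_n(y)$ in $[0,1]^{T_n}$. Every $v\in K_n(y)$ vanishes outside the countable set $T(y)$ and satisfies $v(t_n(y))=1$. Let us prove that
\begin{equation}\label{finite}
\{s^-:v(s)>1/2\}\text{ is finite for every }v\in K_n(y).
\end{equation}
First suppose that some $b\in A_n(y)$ contains elements $s_0<s_1<\cdots$ with distinct parents. Take $j<m$ with $s_j\in E(\{s_{j+1},\dots,s_m\})$, and a finite set $a\supseteq\{s_j,\dots,s_m\}$ with $y\in V_a$. The factor of $V_a$ corresponding to $s_{j+1}$ misses $U_{s_j}$, whereas $y\in U_{s_j}$. This is a contradiction.

Now any $v\in K_n(y)$ is the barycenter of a probability measure on the metrizable compactum $A_n(y)$. If $v(s_j)>1/2$ for all $j\in\omega$, then each set $\{b:s_j\in b\}$ has measure greater than $1/2$. Hence some $b$ contains infinitely many $s_j$, and the $s_j$ cannot have distinct parents. This proves (\ref{finite}).

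Let $K(y)=\prod_{n\ge1}K_n(y)$; we regard its elements as functions on $T$ with value $1$ at the root. Put
$$X=\{(y,v):y\in Y,\ v\in K(y)\},\qquad g(y,v)=y.$$
Give $X$ the weakest topology in which $g$ is continuous and each function $(y,v)\mapsto v(s)$ is continuous on the open set $g^{-1}[U_s]$. A base at $(y,v)$ is formed by the sets
$$
Z(O,F,\varepsilon)=\{(y',v')\in X:y'\in O,\ |v'(s)-v(s)|<\varepsilon\text{ for all }s\in F\},
$$
where $F\subseteq T(y)$ is finite, $O$ is open, and $y\in O\subseteq\bigcap_{s\in F}U_s$. So $X$ is $T_1$, and $g^{-1}(y)$ is homeomorphic to the compact convex set $K(y)$.

If $y\in O'$ and $\overline{O'}\subseteq O$, then the closure of $Z(O',F,\varepsilon/2)$ lies in $Z(O,F,\varepsilon)$. Hence $X$ is regular. If $Y$ is Tychonoff, then multiplying a function of $y'$ that vanishes outside $O'$ by a function of $v'{\restriction}F$ shows that $X$ is Tychonoff.

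Now we prove that $g$ is open. Fix $(y,v)$ and $Z(O,F,\varepsilon)$. On each of the finitely many levels $n\ge1$ meeting $F$, approximate $v$ within $\varepsilon$ on $F$ by a convex combination of finite sets $a$ with $t_n(y)\in a$ and $y\in V_a$. Let $y'$ belong to $O$ and to all these $V_a$. By (\ref{add}), $a\cup\{t_n(y')\}\in A_n(y')$. This set has the same trace on $F$ as $a$: we have $t_n(y')\le t_n(y)$, so $t_n(y')\in T(y)$ implies $t_n(y')=t_n(y)\in a$. The same convex combinations therefore give a point of $Z(O,F,\varepsilon)$ over $y'$.

Next we construct a development of $X$. For $t\in T$ let
$$
W_t=\{(y,v)\in X:\text{every $r\preceq t$ has a child $s$ with }v(s)>1/2\}.
$$
This is an open subset of $g^{-1}[U_t]$, and $(y,v)\in W_{t_n(y)}$. By (\ref{finite}), for each $x\in X$ the tree $T^x=\{t:x\in W_t\}$ has finite levels.

Enumerate each of the countable sets $R(r)=\{s\in T:U_r\subseteq U_s\}$. For $t\in T_n$ let $F(t)$ consist of the first $n$ elements of each $R(r)$ with $r\preceq t$. If $y\in U_t$ along an infinite branch, then these $U_t$ form a base at $y$, so the sets $F(t)$ increase to $T(y)$.

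For $n\geq 1$ and $t\in T_n$ fix a finite cover $\mathcal J_t$ of $[0,1]^{F(t)}$ by open boxes with sides less than $1/n$. Then
$$
\mathcal W_n=\big\{\{(y,v)\in W_t:v{\restriction}F(t)\in J\}:t\in T_n,\ J\in\mathcal J_t\big\}
$$
is a point-finite open cover of $X$. Let $O^*$ be a neighborhood of $x=(y,v)$. For $t\in T^x\cap T_n$ put $Z_t=Z(U_t,F(t),1/n)$, so that $\mathrm{st}(x,\mathcal W_n)\subseteq\bigcup\{Z_t:t\in T^x\cap T_n\}$. The sets $Z_t$ decrease along branches and form a base at $x$ along every infinite branch of $T^x$. By K\H{o}nig's lemma, only finitely many $Z_t$ are not contained in $O^*$. So $(\mathcal W_n)$ is a development.

Lemma \ref{moore} now gives $M\to X$. Finally, if an open map with connected fibers has a connected range, then its domain is connected.
\end{proof}

\section{The counterexample}

In this section $\M$ is a countable transitive model of ZFC in which $\Fr(\kappa)$ holds. Its use is the usual convenience in forcing arguments.

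\begin{deff}
A \emph{diagram} is a set $D\subseteq\kappa$, finite or of order type $\omega$, with a tree order such that $\alpha\prec\beta$ implies $\alpha<\beta$. Let $\alpha,\beta\in D$ be incomparable. We say that $\alpha$ is \emph{left} of $\beta$, and $\beta$ is \emph{right} of $\alpha$, if the child of their last common ancestor that leads to $\alpha$ is less than the child that leads to $\beta$. For $\alpha\in D$ let
$$D[\alpha]=\{\beta\in D:\beta\preceq\alpha,\text{ or $\beta<\alpha$ and $\beta$ is right of $\alpha$}\},$$
with the induced tree order. These finite diagrams are the \emph{views} of $D$. A \emph{view} is a view of some diagram.
\end{deff}

Note that $\alpha=\max D[\alpha]$ and that
\begin{equation}\label{view}
\beta\in D[\alpha]\ \Longrightarrow\ D[\alpha][\beta]=D[\beta].
\end{equation}

Let $I$ be the set of unordered pairs of distinct views, and let $\PP$ be the set of finite partial functions from $I$ to $2$. This forcing adds $\kappa$ Cohen reals. We identify a generic filter with a function $G\colon I\to2$, and call two views \emph{adjacent} if $G$ takes the value $1$ on their pair. In $\M[G]$ let $Y$ be the set of infinite diagrams $S$ such that
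\begin{itemize}
\item[(Y1)] $S$ has exactly one infinite branch, its \emph{spine}, and no element of $S$ is left of an element of the spine;
\item[(Y2)] any two distinct views of $S$ are adjacent;
\item[(Y3)] every other view is nonadjacent to some view of $S$.
\end{itemize}
The topology of $Y$ is generated by the sets $U_t=\{S\in Y:t\text{ is a view of }S\}$.

\begin{lemm}\label{space}
$Y$ is an admissible zero-dimensional space of weight at most $\kappa$.
\end{lemm}

\begin{proof}
Let $S\in Y$. If $\alpha$ is on the spine and $\beta\in S$, $\beta\le\alpha$, then $\beta\in S[\alpha]$, and $U_{S[\alpha]}\subseteq U_{S[\beta]}$ by (\ref{view}). So the sets $U_{S[\alpha]}$ with $\alpha$ on the spine form a base at $S$. The sets $U_t$ thus form a point-countable base. They separate points, and they are closed by (Y2) and (Y3).

Consider the finite sequences $(t_0,\dots,t_n)$ of distinct views such that $U_{t_n}\neq\varnothing$ and each $t_i$ is a view of $t_{i+1}$. Assigning $U_{t_n}$ to such a sequence defines a sieve. Suppose that $S\in\bigcap_nU_{t_n}$ along an infinite branch, and write $t_n=S[\beta_n]$. Each $\beta_{n+1}$ is a proper descendant of $\beta_n$ or is left of it. If $\gamma\prec\beta_n$ for all large $n$, then the child of $\gamma$ leading to $\beta_n$ is eventually nonincreasing, hence eventually constant. Starting from the root, we obtain an infinite branch of $S$ each of whose elements is an ancestor of almost all $\beta_n$. This branch is the spine, so $\{U_{t_n}\}$ is a base at $S$.
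\end{proof}

Assume, towards a contradiction, that a condition $q$ forces the existence of a chain (\ref{chain}) with $k\ge1$. By Lemma \ref{basic}.3, every $X_j$ is admissible. Fix names for the chain, for a metric on $X_k$, and for a point-countable base $\mathcal C_j$ and a BCO $\mathcal B_j$ of each $X_j$. We use the same symbol for a name and its value.

Work in $\M$. Take a large regular $\theta$, and expand $(\mathcal H_\theta,\in)$ by a well-order and by constants for $\kappa$, $q$ and these names. Let $N(a)$ be the Skolem hull of a finite set $a$. By $\Fr(\kappa)$ there is $H\subseteq\kappa$ of order type $\omega$ such that
\begin{equation}\label{free}
\eta\notin N(a)\quad\text{for all $\eta\in H$ and all finite $a\subseteq H\setminus\{\eta\}$.}
\end{equation}
Let $N$ be the union of the $N(a)$ over finite $a\subseteq H$. It is a countable elementary submodel.

Given a diagram $D\subseteq H$ and $\alpha\in D$, write $N_\alpha=N(D[\alpha])$. A statement about $\mathcal H_\theta^{\M[G]}$ is \emph{$\alpha$-local} if its parameters are given by names in $N_\alpha$. We use two standard consequences of the countable chain condition. First, an $\alpha$-local statement is decided by a maximal antichain contained in $N_\alpha$, so its truth depends only on $G{\restriction}(I\cap N_\alpha)$. Second, $N_\alpha[G]$ is an elementary submodel of $\mathcal H_\theta^{\M[G]}$.

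A \emph{position} is a pair $(D,p)$, where $D\subseteq H$ is a finite diagram, $q\subseteq p\in\PP\cap N$, and $p$ declares any two distinct views of $D$ adjacent. A position $(D',p')$ \emph{extends} $(D,p)$ if
\begin{itemize}
\item $p'\supseteq p$, and $D$ is an initial segment of $D'$ with the induced tree order;
\item no element of $D'\setminus D$ occurs in a view mentioned by $p$.
\end{itemize}
The \emph{foot} of $\gamma\in D'\setminus D$ is its last ancestor in $D$. Any element of $D$ can be given a new child, namely any sufficiently large element of $H$.

The following is the structure that we shall lift along the chain.

\begin{deff}
Let $i\le k$. An \emph{$i$-system} is a set $\Sigma\in\M$ of \emph{states}, countable in $\M$, with a reflexive and transitive relation of \emph{extension} in $\M$. Each state $\sigma$ carries
\begin{itemize}
\item a position $(D,p)$;
\item a function $r\colon D\to\{0,\dots,i+1\}$, the elements of $L=r^{-1}(i+1)$ being called \emph{marks};
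\item names $W^j_\alpha\in N_\alpha$ for $\alpha\in L$ and $j\le i$.
\end{itemize}
We require that some state has a mark, and that the following hold.
\begin{itemize}
\item[(S1)] If $\sigma'$ extends $\sigma$, then $(D',p')$ extends $(D,p)$, $r'\le r$ on $D$, and common marks keep their names. If $\gamma\in D'\setminus D$ has foot $\delta$, then $\delta\in L$ or $r'(\gamma)<r(\delta)$.
\item[(S2)] $W^0_\alpha=U_{D[\alpha]}$. For $1\le j\le i$ and $\alpha,\beta\in L$, the condition $p$ forces that $W^j_\alpha\in\mathcal B_j$, $W^{j-1}_\alpha\subseteq g_j[W^j_\alpha]$, $W^j_\alpha\cap W^j_\beta\ne\varnothing$, and $W^j_\alpha\lhd W^j_\beta$ if $\beta\prec\alpha$.
\item[(S3)] Each of the following changes of $(D,p,L)$ is realized by an extension: strengthening $p$ within $\PP\cap N$; unmarking some marks; passing to an extending position obtained by adding one unmarked child to a mark.
\item[(S4)] For every $\beta\in L$ there is an extension whose set of marks is $L\cup\{\alpha\}$, where $\alpha\notin D$ has foot $\beta$.
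\end{itemize}
\end{deff}

By (S1), the foot of a new mark is always an old mark. By (S2) and (\ref{view}), $p$ forces $W^j_\alpha\subseteq W^j_\beta$ for all marks $\beta\preceq\alpha$ and all $j\le i$. We say that a state forces whatever its condition forces. A $0$-system exists: take all triples $(D,p,r)$ and let (S1) define extension.

Let $\sigma_0$ be a state whose set of marks is $P\cup\{\alpha_0\}$; here $\alpha_0$ may belong to $P$. A \emph{play over $P$ from $(\sigma_0,\alpha_0)$} is a finite or infinite sequence of states $\sigma_n$, each extending the previous one, such that
\begin{itemize}
\item the set of marks of $\sigma_{n}$ is $L_n=P\cup\{\alpha_n\}$;
\item $\alpha_{n+1}\notin D_n$, and its foot in $D_n$ is $\alpha_n$;
\item $p_{n+1}$ forces $W^j_{\alpha_{n+1}}\lhd W^j_{\alpha_n}$ for $1\le j\le i$.
\end{itemize}
Every finite play can be continued: apply (S4) at $\alpha_n$, and unmark $\alpha_n$ unless it belongs to $P$. A set of finite plays is \emph{dense} if every finite play has a continuation in it.

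\begin{lemm}\label{real}
Let $\sigma_0,P,\alpha_0$ be as above, and let $\mathcal D\in\M$ be a family of dense sets that is countable in $\M$. Then there are a generic $G\supseteq q$ and an infinite play in $\M[G]$, having an initial segment in each member of $\mathcal D$, with the following properties. Put $S=\bigcup_nD_n[\alpha_n]$.
\begin{itemize}
\item[1.] For $\gamma\in S$, a $\gamma$-local statement holds in $\M[G]$ if and only if some $p_n$ forces it.
\item[2.] $S\in Y$, and every $\alpha_n$ is on its spine.
\item[3.] There are points $x_0=S$ and $x_j\in g_j^{-1}(x_{j-1})$, $1\le j\le i$, such that $\{W^j_{\alpha_n}:n\in\omega\}$ is a base at $x_j$, and $x_j\in\overline{W^j_\beta}$ for every $\beta\in P$ that is right of $\alpha_0$.
\end{itemize}
\end{lemm}

\begin{proof}
Consider any infinite play, and put $D=\bigcup_nD_n$. Let $b$ be an infinite branch of $D$, and let $\delta_n$ be its last element in $D_n$. By (S1), the number $r_n(\delta_n)$ does not increase when $\delta_{n+1}=\delta_n$, and it decreases when $\delta_{n+1}\ne\delta_n\notin L_n$. Hence $\delta_n\in L_n$ for infinitely many $n$. Since $P$ is finite, $\delta_n=\alpha_n$ for infinitely many $n$. So $D$ has only one infinite branch, and $S$ satisfies (Y1).

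Every proper descendant of $\alpha_n$ in $D_n$ is left of $\alpha_{n+1}$. Therefore
$$S_n:=S\cap D_n=\{\gamma\in D_n:\gamma\preceq\alpha_n\text{ or $\gamma$ is right of }\alpha_n\},$$
and this set is known at stage $n$. Obtain $p_n^*$ from $p_n$ by changing the value to $0$ on all pairs $\{D[\gamma],D[\delta]\}$ with $\gamma\in S_n$ and $\delta\in D_n\setminus S_n$. Since new elements do not occur in old conditions, $p_n^*\subseteq p_{n+1}^*$. Two kinds of sets of finite plays are dense.

(i) Given a dense subset of $\PP\cap N$ in $\M$, the plays for which $p_n^*$ extends one of its members. Indeed, take a member $p\supseteq p_n^*$, strengthen $p_n$ by $p\setminus p_n^*$, and then make the next move.

(ii) Given a view $t\in N$, the plays in which either $t$ is a view of $D_n$, or $p_n$ declares $t$ nonadjacent to $D[\gamma]$ for some $\gamma\in S_n$. Indeed, obtain $\alpha_{n+1}$ by (S4). If $t$ is not a view of the resulting diagram, use (S3) to add a large unmarked child $\gamma$ of $\alpha_n$, declaring $D[\gamma]$ nonadjacent to $t$. Then unmark $\alpha_n$ unless it belongs to $P$. The element $\gamma$ is right of $\alpha_{n+1}$, so $\gamma\in S_{n+1}$.

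As $\M$ is countable, some infinite play meets all these sets and all members of $\mathcal D$. Then $G_1=\bigcup_np_n^*$ is $(\PP\cap N)$-generic over $\M$. The existence of a play that meets the sets (ii) and the members of $\mathcal D$, and satisfies $\bigcup_np_n^*=G_1$, is a $\Sigma^1_1$ statement with parameters in $\M[G_1]$. By absoluteness, we may take the play in $\M[G_1]$. Let $G_2\colon I\setminus N\to2$ be generic over $\M[G_1]$, and put $G=G_1\cup G_2$.

(1) If $\gamma\in S$, then $D[\gamma]\subseteq S$. Each changed pair determines an element $\delta\in H\setminus S$, so by (\ref{free}) it does not belong to $N_\gamma$. Thus $G$ agrees with $\bigcup_np_n$ on $I\cap N_\gamma$. This gives (1), and also $G\supseteq q$.

(2) No pair of views of $S$ was changed, so (Y2) holds. Let $t$ be a view that is not a view of $S$. If $t$ is a view of $D$, then a changed pair witnesses (Y3). If $t\in N$ is not a view of $D$, use (ii). If $t\notin N$, then the pairs $\{t,S[\gamma]\}$, $\gamma\in S$, form an infinite subset of $I\setminus N$ that lies in $\M[G_1]$. So $G_2$ vanishes on one of them.

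(3) For $j=0$ this follows from (2). Suppose that $x_{j-1}$ has been found. By (1) and (S2), the $\lhd$-decreasing sets $W^j_{\alpha_n}$ all meet the compact set $g_j^{-1}(x_{j-1})$. Take a point $x_j$ of this set that lies in all their closures, and apply (\ref{bco}). If $\beta\in P$ is right of $\alpha_0$, then $\beta\in D[\alpha_n]$ for $n\ge1$. So $W^j_{\alpha_n}\cap W^j_\beta\ne\varnothing$ by (1) and (S2), and $x_j\in\overline{W^j_\beta}$.
\end{proof}

We call such a play \emph{realized}, and we call $x_i$ its \emph{limit}. By Lemma \ref{real}.1 and (S3),
\begin{equation}\label{catch}
\begin{gathered}
\text{every $\alpha_n$-local statement true in $\M[G]$ is forced by}\\
\text{an extension of $\sigma_n$ with the same diagram and the same marks.}
\end{gathered}
\end{equation}

\begin{lemm}\label{lift}
If $i<k$ and there is an $i$-system, then there is an $(i+1)$-system.
\end{lemm}

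\begin{proof}
Let $\Sigma$ be an $i$-system. Write $X'=X_{i+1}$, $g=g_{i+1}$, $\mathcal B=\mathcal B_{i+1}$, $\mathcal C=\mathcal C_{i+1}$ and $W_\alpha=W^i_\alpha$. A \emph{cover} at a mark $\alpha$ is a finite list of names $C_\alpha$, $O_{\alpha,l}$, $B_{\alpha,l}$ ($l<m_\alpha$) from $N_\alpha$. A \emph{covered state} is a state $\sigma$ together with a cover at each mark, such that for every mark $\alpha$ the following hold.
\begin{itemize}
\item[(a)] $\sigma$ forces that $C_\alpha$ is closed in $X'$, the sets $O_{\alpha,l}$ are open and cover $C_\alpha$, $\overline{O_{\alpha,l}}\subseteq B_{\alpha,l}\in\mathcal B$, and $W_\alpha\subseteq g[B_{\alpha,l}]$.
\item[(b)] For each mark $\beta\prec\alpha$, $\sigma$ forces that whenever $z\in C_\alpha\cap O_{\beta,l}$, there is $l'$ with $z\in O_{\alpha,l'}$ and $B_{\alpha,l'}\lhd B_{\beta,l}$.
\item[(c)] No extension of $\sigma$ that keeps all marks of $\sigma$ has a mark $\alpha'\succeq\alpha$ for which it forces $W_{\alpha'}\subseteq g[X'\setminus C_\alpha]$.
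\end{itemize}
These properties of the old marks persist in any extension that keeps all of them.

Let $\sigma$ be covered, and let $x$ be the limit of a realized play over some $P\supseteq L$ that starts from an extension of $\sigma$. Then
\begin{equation}\label{lock}
g^{-1}(x)\subseteq C_\alpha\quad\text{for every $\alpha\in L$ with $\alpha\preceq\alpha_0$.}
\end{equation}
Otherwise the open set $g[X'\setminus C_\alpha]$ contains $x$, and hence contains some $W_{\alpha_n}$. By (\ref{catch}), this contradicts (c).

\medskip
\emph{Step 1. Suppose that either $\sigma$ is covered and $\beta\in L=P$, or $L=\{\beta\}$ and $P=\varnothing$. Then $\sigma$ has a covered extension with marks $P\cup\{\alpha\}$ and with the same covers on $P$, where $\alpha$ is new and has foot $\beta$.}

Assume not, and consider plays over $P$ from $(\sigma,\beta)$. A \emph{candidate} is a finite list of names $C,O_l,B_l$ from $N$. It \emph{fits} a play $\sigma_0,\dots,\sigma_n$ with $n\ge1$ if it is a cover at $\alpha_n$ for which $\sigma_n$ satisfies (a) and (b).

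If it fits, then by our assumption (c) fails for $\sigma_n$ at $\alpha_n$. Take an extension and a mark $\alpha'\succeq\alpha_n$ witnessing this. Apply (S4) at $\alpha'$ to get $\alpha_{n+1}$, and unmark everything outside $P\cup\{\alpha_{n+1}\}$. The foot of $\alpha_{n+1}$ in $D_n$ is $\alpha_n$, because it is a mark of $\sigma_n$ and $\alpha_n$ is a maximal mark. We have thus continued the play to a state that forces
$$W_{\alpha_{n+1}}\subseteq g[X'\setminus C].$$
Say that such a play \emph{refutes} the candidate. For each candidate, the plays that refute it, together with the plays having no continuation that it fits, form a dense set. Take a realized play meeting these countably many dense sets. Let $x$ be its limit and $K=g^{-1}(x)$.

Work in $\M[G]$. Let $(O,B)$ be one of the pairs $(O_{\gamma,l},B_{\gamma,l})$ with $\gamma\in P$ and $\gamma\preceq\beta$. For each $z\in K\cap\overline O$ choose $O',O''\in\mathcal C$ and $B'\in\mathcal B$ with
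$$z\in O'',\qquad\overline{O''}\subseteq O',\qquad\overline{O'}\subseteq B'\lhd B.$$
Keep finitely many of these triples so that the sets $O''$ cover $K\cap\overline O$, and let $F_{O,B}$ be the union of their closures. Do the same for $K$ itself, omitting the requirement $B'\lhd B$, to obtain a closed set $F$. Put
$$C=F\cap\bigcap_{(O,B)}\big(F_{O,B}\cup(X'\setminus O)\big).$$
Then $K\subseteq C$.

Fix $n\ge1$ such that $W_{\alpha_n}\subseteq g[O'']$ for all the chosen sets $O''$. Then all the chosen $O'$ and $O''$ belong to the family $\{Q\in\mathcal C:W_{\alpha_n}\subseteq g[Q]\}$. This family is countable by Lemma \ref{basic}.2. It is an element of $N_{\alpha_n}[G]$, hence a subset of it. By elementarity we can choose the sets $B'$ in $N_{\alpha_n}[G]$ as well. So $C$ and the pairs $(O',B')$ are the values of a candidate from $N_{\alpha_n}$, and the statements in (a) and (b) hold for it at $\alpha_n$.

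These statements are $\alpha_n$-local, and $p_m$ forces $W_{\alpha_m}\subseteq W_{\alpha_n}$ for $m\ge n$. Hence the candidate fits all sufficiently long initial segments of the play, and so it is refuted. By Lemma \ref{real}.1 we get $x\in g[X'\setminus C]$, contrary to $K\subseteq C$.

\medskip
A \emph{choice} for a covered state is a function $a$ on $L$ with $a(\alpha)<m_\alpha$. It is \emph{consistent} if some $p'\supseteq p$ in $\PP\cap N$ forces
\begin{equation}\label{cons}
\bigcap_{\alpha\in L}B_{\alpha,a(\alpha)}\ne\varnothing,\qquad B_{\alpha,a(\alpha)}\lhd B_{\beta,a(\beta)}\ \text{ for all marks }\beta\prec\alpha.
\end{equation}

\emph{Step 2. Every covered state $\sigma$ with $L\ne\varnothing$ has a consistent choice.}

List the maximal marks from right to left as $\lambda_1,\dots,\lambda_s$. Let $L^j$ be the set of marks that are $\preceq\lambda_h$ for some $h\le j$. By induction on $j$ we define $a$ on $L^j$, and an extension $\sigma^j$ of $\sigma$ with marks $L\cup\{u_j\}$, where $u_j\succ\lambda_j$ is new. With $Q_j=\bigcap_{\alpha\in L^j}O_{\alpha,a(\alpha)}$, the state $\sigma^j$ will force
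\begin{equation}\label{ind}
Q_j\ne\varnothing,\qquad\overline{W_{u_j}}\subseteq g[Q_j],\qquad B_{\alpha,a(\alpha)}\lhd B_{\beta,a(\beta)}\ \text{ for $\beta\prec\alpha$ in $L^j$}.
\end{equation}
This statement is $u_j$-local, since $L^j\subseteq D[u_j]$. Start with $\sigma^0=\sigma$, $L^0=\varnothing$ and $Q_0=X'$.

Take a realized play from $(\sigma^{j-1},\lambda_j)$ over the set of all marks of $\sigma^{j-1}$, and let $x$ be its limit. If $j>1$, then $u_{j-1}$ is right of $\lambda_j$. So (\ref{ind}) for $j-1$ holds in $\M[G]$, and $x\in\overline{W_{u_{j-1}}}$. In all cases there is a point $z\in g^{-1}(x)\cap Q_{j-1}$. By (\ref{lock}), $z\in C_\alpha$ for every mark $\alpha\preceq\lambda_j$.

Go through $L^j\setminus L^{j-1}$ in increasing order. By (a) and (b) we can choose $a(\alpha)$ so that $z\in O_{\alpha,a(\alpha)}$, and so that $B_{\alpha,a(\alpha)}\lhd B_{\beta,a(\beta)}$ for the last mark $\beta\prec\alpha$, if there is one. Now $x\in g[Q_j]$, so (\ref{ind}) holds with $u_j=\alpha_n$ for large $n$. Apply (\ref{catch}), and unmark $u_{j-1}$ if $j>1$, to get $\sigma^j$. At the end, the condition of $\sigma^s$ forces (\ref{cons}).

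\medskip
Let $\sigma$ be covered and $A\subseteq L$. An \emph{$A$-extension} of $\sigma$ is a covered extension that keeps all marks of $\sigma$ and their covers, and in which every new mark has its foot in $A$. Note that
\begin{equation}\label{trans}
\begin{gathered}
\text{if $\sigma'$ is an $A$-extension of $\sigma$ and $A'\subseteq A\cup(L'\setminus L)$,}\\
\text{then every $A'$-extension of $\sigma'$ is an $A$-extension of $\sigma$.}
\end{gathered}
\end{equation}
A function $a$ with domain $A$ is \emph{stable} in $\sigma$ if every $A$-extension of $\sigma$ has a consistent choice extending $a$.

\medskip
\emph{Step 3. Let $\tau$ be covered, let $A_1=A\cup\{\alpha\}$ be a set of its marks with $\alpha\notin A$, and let $a$ have domain $A$. Suppose that every $A_1$-extension of $\tau$ has a consistent choice extending $a$. Then some $a\cup\{(\alpha,l)\}$ is stable in some $A_1$-extension of $\tau$.}

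Otherwise we can construct $\tau_0=\tau,\tau_1,\dots,\tau_{m_\alpha}$ such that $\tau_{l+1}$ is an $A_1$-extension of $\tau_l$ with no consistent choice extending $a\cup\{(\alpha,l)\}$. The last state has a consistent choice $a^*\supseteq a$. For $l=a^*(\alpha)$, the restriction of $a^*$ to the marks of $\tau_{l+1}$ is consistent, a contradiction.

\medskip
Now let $\Sigma^+$ consist of the triples $(\sigma,A,a)$ in which $\sigma$ is covered, $A\subseteq L$, and $a$ has domain $A$ and is stable in $\sigma$. Such a triple has the position of $\sigma$. Its function $r^+$ equals $i+2$ on $A$ and equals $r$ elsewhere, so its set of marks is $A$. For $\alpha\in A$ we keep the old names and put $W^{i+1}_\alpha=B_{\alpha,a(\alpha)}$. Declare that $(\sigma',A',a')$ extends $(\sigma,A,a)$ if $\sigma'$ is an $A$-extension of $\sigma$, $A'\subseteq A\cup(L'\setminus L)$, and $a'$ agrees with $a$ on $A\cap A'$. This relation is transitive by (\ref{trans}), and $\Sigma^+$ is defined and countable in $\M$.

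By Step 1 there is a covered state with a single mark. Steps 2 and 3, with $A=\varnothing$, give a member of $\Sigma^+$ with a mark. It remains to check the axioms.

(S1) The only new case is that of a new element $\gamma$ with foot $\delta\in L\setminus A$. Then $\gamma\notin L'$, so its value is at most $i$, while $r^+(\delta)=i+1$.

(S2) The state $\sigma$ forces (\ref{cons}) with $A$ in place of $L$. Otherwise some strengthening of $p$ in $N$ forces the negation, and this gives an $A$-extension contradicting stability. The rest follows from (a) and from (S2) for $\Sigma$.

(S3) Strengthening $p$ and adding an unmarked child give $A$-extensions, in which $a$ remains stable. To unmark, we shrink $A$ and restrict $a$, leaving $\sigma$ unchanged. This also preserves stability.

(S4) Let $\beta\in A$. Step 1 gives an $A$-extension $\tau$ of $\sigma$ with a new mark $\alpha$ whose foot is $\beta$. By (\ref{trans}) and the stability of $a$, Step 3 applies to $\tau$ and gives the required extension.
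\end{proof}

\begin{teo}\label{negative}
If $\Fr(\kappa)$ holds, then after adding $\kappa$ Cohen reals there is a zero-dimensional Tychonoff space of weight at most $\kappa$ that has a point-countable base and a base of countable order, but is not in MOBI.
\end{teo}

\begin{proof}
By Lemma \ref{space}, it suffices to refute our assumption about $q$. By Lemma \ref{lift} there is a $k$-system. Write $W_\alpha=W^k_\alpha$ and $g=g_1\circ\dots\circ g_k$, and take a state $\sigma$ with a single mark $\rho$. We use three realized plays.

First take a play over $\{\rho\}$ from $(\sigma,\rho)$. Put $\xi=\alpha_1$ and $t=D[\xi]$. The limit of the play lies in the open set $g^{-1}[U_t]$. So there are $m\ge1$ and $n\geq1$ such that, for $\alpha=\alpha_n$,
\begin{equation}\label{first}
\text{every point at distance less than $2/m$ from $W_\alpha$ lies in $g^{-1}[U_t]$.}
\end{equation}
This statement is $\alpha$-local. By (\ref{catch}), it is forced by a state $\sigma'$ with marks $\rho$ and $\alpha$.

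Next take a play over $\{\rho,\alpha\}$ from $(\sigma',\rho)$, and denote its new marks by $\beta_1,\beta_2,\dots$. They are right of $\xi$ and of $\alpha$, since $\beta_1$ has foot $\rho$. The limit of this play shows that, for $\beta=\beta_n$ with $n$ large,
\begin{equation}\label{second}
\begin{gathered}
\text{$\operatorname{diam}W_\beta<1/m$, and there is $z\in W_\beta$ such that}\\
\text{$D[\beta_1]$ is a view of $g(z)$ and $\beta_1$ is on the spine of $g(z)$.}
\end{gathered}
\end{equation}
This statement is $\beta$-local, so it is forced by an extension $\sigma''$ of $\sigma'$ with marks $\rho,\alpha,\beta$.

Finally take a play over $\{\rho,\alpha,\beta\}$ from $(\sigma'',\alpha)$. By Lemma \ref{real}, both (\ref{first}) and (\ref{second}) hold in the resulting generic extension, and the limit lies in $W_\alpha\cap\overline{W_\beta}$. The point $z$ from (\ref{second}) therefore satisfies $g(z)\in U_t$. So both $D[\xi]$ and $D[\beta_1]$ are views of $g(z)$, and $\xi$ is left of $\beta_1$ in $g(z)$. Since $\beta_1$ is on the spine, this contradicts (Y1).
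\end{proof}

We recall the known facts about free sets. The property $\Fr(\aleph_n)$ fails for every $n\in\omega$, and $\kappa\to(\omega)^{<\omega}_2$ implies $\Fr(\kappa)$ \cite{Dev}. The converse implication holds under $V=L$ \cite{DP}. Also, $\Fr(\kappa)$ passes down to $L$, by the absoluteness of well-foundedness applied to the tree of finite free sequences. Finally, $\Fr(\aleph_\omega)$ is equiconsistent with a measurable cardinal \cite{Koe}. Together with Lemma \ref{basic}.3 and Theorems \ref{positive} and \ref{negative}, these facts give the following.

\begin{corr}\leavevmode
\begin{itemize}
\item[1.] A regular space of weight less than $\aleph_\omega$ is in MOBI if and only if it has a point-countable base and a base of countable order. In that case it is an open compact image of a metacompact Moore space. If it is also connected, then it is obtained from a connected metrizable space by two open compact maps.
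\item[2.] If $L$ has no $\omega$-Erd\H{o}s cardinal, then (1) holds for all regular spaces. In particular, this is consistent relative to ZFC.
\item[3.] The existence of an admissible space outside MOBI is equiconsistent with the existence of an $\omega$-Erd\H{o}s cardinal.
\item[4.] If a measurable cardinal is consistent, then it is consistent that there is such a space of weight $\aleph_\omega$. So the bound in (1) cannot be improved in ZFC.
\end{itemize}
\end{corr}

\begin{ques}
Does $\Fr(\kappa)$ imply outright, without adding Cohen reals, that some admissible space is not in MOBI?
\end{ques}

\end{document}
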